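# Simultaneous high-probability bounds on the false discovery proportion without masking or ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The martingale bounds of Katsevich and Ramdas (2020) on the false discovery proportion (FDP) require each hypothesis to be selected before its evidence is revealed. We remove this requirement. For any algorithm with access to all p-values or knockoff signs, their bound remains valid after a correction obtained by flipping a random set of signs and rerunning the algorithm. The correction vanishes for predictable rules. For monotone rules it is computable with linearly many reruns, and it is asymptotically negligible when the rule is insensitive to slight noise. For rules with bounded influences, we determine the exact worst case of the underlying exponential moment: it is the permanent of an influence matrix. This follows from a general inequality, proved with Bézout's theorem, which shows that a product of leave-one-out e-values becomes an e-value after division by a permanent.

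**Keywords:** false discovery proportion, knockoffs, post hoc confidence bounds, e-values, algorithmic stability, permanent.

## 1. Introduction

### 1.1 Multiple testing with learned rejection sets

Consider $n$ hypotheses, of which those in $\mathcal H_0\subseteq[n]$ are null. For $\mathcal R\subseteq[n]$, write $V(\mathcal R)=|\mathcal R\cap\mathcal H_0|$ and $\mathrm{FDP}(\mathcal R)=V(\mathcal R)/(|\mathcal R|\vee1)$. Goeman and Solari (2011) advocated bounds satisfying
$$\Pr\{V(\mathcal R)\le \overline V(\mathcal R)\text{ for all }\mathcal R\subseteq[n]\}\ge1-\alpha, \tag{1}$$
which allow the rejection set to be chosen after inspecting the data.

Katsevich and Ramdas (2020), henceforth KR, built such bounds from the counting estimates used in false discovery rate (FDR) control. Each hypothesis carries a bit, such as the sign of a knockoff statistic. Selected hypotheses with bit one are *discoveries*, and selected hypotheses with bit zero are *decoys*. KR bound the number of false discoveries by a linear function of the number of decoys.

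Their proof uses a supermartingale, so selection must be *predictable*: hypotheses are visited in some order, and each is selected or passed over before its bit is revealed. Interactive FDR methods mask the data for a similar reason (Lei and Fithian, 2018; Ren and Candès, 2023). This excludes many natural ways of using structure. Two neighboring hypotheses cannot each lend support to the other, and a model fitted to all the data cannot choose the discoveries. In their conclusion, KR also note the difficulty of tailoring a guarantee to the set that is actually chosen.

### 1.2 A new class of simultaneous FDP bounds

Let $b\in\{0,1\}^n$ be the bits. Let the $\sigma$-field $\mathcal G$ contain $\mathcal H_0$, the non-null bits and any side information. We fix $\pi\in(0,1)$ and assume throughout:

**(A)** Given $\mathcal G$, the null bits are independent, and $\pi_i\equiv\Pr\{b_i=1\mid\mathcal G\}\le\pi$ for $i\in\mathcal H_0$.

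For knockoff statistics $W_i$ (Barber and Candès, 2015), take $b_i=I(W_i>0)$ and $\pi=1/2$, and put the magnitudes $|W_i|$ in $\mathcal G$. For p-values, take $b_i=I(p_i\le\pi)$ and put $\min\{p_i/\pi,(1-p_i)/(1-\pi)\}$ in $\mathcal G$. Then (A) holds if, given the side information and the non-null p-values, the null p-values are independent with nondecreasing densities.

An *algorithm* is any $\mathcal G$-measurable map $A$ from $\{0,1\}^n$ to subsets of $[n]$. In both examples, this covers every function of the complete data. The discoveries and the number of decoys are
$$R=\{i\in A(b):b_i=1\},\qquad D=|\{i\in A(b):b_i=0\}|.$$
Put $B=\pi/(1-\pi)$, so that $BD$ is the usual estimate of $V(R)$. For a fixed $\theta\in(0,1/B)$, put
$$\lambda_+=\log(1+\theta),\qquad \lambda_-=-\log(1-\theta B).$$
Our bounds take the form
$$\Pr\left\{V(R)\le\frac{\log(1/\alpha)+\log(1/\vartheta)+\lambda_-D}{\lambda_+}\right\}\ge1-\alpha, \tag{2}$$
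where $\vartheta\in[0,1]$ is observable. The KR bound is the case $\vartheta=1$.

We construct $\vartheta$ for every algorithm (Theorem 1) and compute it efficiently for monotone algorithms (Theorem 2). For stable algorithms we find the sharp deterministic correction (Theorem 3). That result rests on a permanent inequality for arbitrary product spaces (Theorem 4).

Section 2 illustrates what predictability can cost. Section 3 states the results and outlines the argument, Section 4 compares them with earlier work, and Section 5 concludes. Proofs are in the supplement.

## 2. An illustration with clustered signals

Divide the hypotheses into $m$ known blocks of size $k\ge2$. Each block is independently non-null with probability $\epsilon$, where $\epsilon/(1-\epsilon)=\gamma2^{-k}$ and $\gamma\ge1$. Bits in non-null blocks equal one, and bits in null blocks are fair coins.

Select $i$ when the other $k-1$ bits of its block equal one. This rule finds every non-null, but it is not predictable in any order.

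**Proposition 1.**

1. Fix $k,\gamma,\alpha$, and let $m\to\infty$ with $\theta=m^{-1/2}$. For this rule, the FDP bound given by (5) below equals $1/(1+\gamma)+O_P(m^{-1/2})$.
2. Consider any predictable rule that observes only the blocks and the revealed bits. If its expected number of false discoveries is at most its expected number of true discoveries, then the latter is at most a fraction $2\lceil\log_2(2\gamma)\rceil/k$ of the expected number of non-nulls.

For example, with $\gamma=19$ the new bound certifies all the signals at an FDP tending to 5%. A predictable rule finds at most a fraction $12/k$ of them, even if half its discoveries may be false. The gap is unbounded as $k$ grows. Block-level tests could also exploit this simple model, but the bounds below apply without knowing the structure in advance.

## 3. Main results

Define
$$M\equiv(1+\theta)^{V(R)}(1-\theta B)^{D}.$$
Call a random variable $\vartheta\in[0,1]$ a *valid factor* if $\mathbb E[\vartheta M]\le1$. By Markov's inequality, a valid factor satisfies (2). Lower bounds on valid factors are valid, and so are their averages and their conditional expectations given $(\mathcal G,b)$.

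### 3.1 FDP bounds for any algorithm

Let $Q=\{i\notin A(b):b_i=0\}$. An *audit* is a random set $\Xi=\Xi_+\cup\Xi_-$, drawn as follows, with all choices independent:

- each member of $R$ enters $\Xi_+$ with probability $\theta/(1+\theta)$;
- each member of $Q$ enters $\Xi_-$ with probability $\theta B$.

Write $b^S$ for $b$ with the bits in $S$ flipped. Call $S$ *self-sustaining* if every $i\in S$ belongs to exactly one of $A(b)$ and $A(b^S)$. Let $N\ge1$ be the number of self-sustaining subsets of $\Xi$, including the empty set.

**Theorem 1.** *For every algorithm, $1/N$ is a valid factor.*

*Consequently, take any countable family of algorithms $A_k$, with parameters $\theta_k$, valid factors $\vartheta_k$ and fixed weights $w_k>0$ satisfying $\sum_kw_k\le1$. Then (1) holds with*
$$\overline V(\mathcal R)=\inf_k\left\{\left\lfloor\frac{\log\{1/(\alpha w_k\vartheta_k)\}+\lambda_{-,k}D_k}{\lambda_{+,k}}\right\rfloor+|\mathcal R\setminus R_k|\right\}. \tag{3}$$

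Formally, $A$ is predictable if it visits the indices one at a time, and both the next index and its membership in $A(b)$ are determined by $\mathcal G$ and the bits already visited.

**Corollary 1.** *If $A$ is predictable, then $N=1$. Taking $1-\theta B=\alpha^{B/a}$ for $a>0$ gives*
$$V(R)\le\frac{\log(1/\alpha)}{a\log\{1+(1-\alpha^{B/a})/B\}}\,(a+BD)$$
*with probability at least $1-\alpha$, simultaneously over all initial segments of the order.*

This is the selective bound of KR with equal cutoffs $\lambda=p_*$, and it includes their knockoffs bound. The generalization therefore costs nothing in the predictable case.

For a general algorithm, $N$ can be controlled by robustness certificates. Let $r_i$ be the least size of a set $S\ni i$ for which $i$ belongs to exactly one of $A(b)$ and $A(b^S)$, with $r_i=\infty$ if there is none. Define the *fragility*
$$F=\max_{k\ge1}\frac{\lambda_+|\{i\in R:r_i\le k\}|+\lambda_-|\{i\in Q:r_i\le k\}|}{k}. \tag{4}$$

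**Corollary 2.** *For every algorithm, $(1-F)_+$ is a valid factor.*

Lower bounds on the $r_i$ may be used in (4). Suppose, for example, that $A$ thresholds scores $T_i(b)$ at $t$, and that one flip moves any score by at most $\beta$. Then $r_i\ge|T_i(b)-t|/\beta$, so the correction depends on how densely the observed scores crowd the threshold. The complexity of the model producing the scores does not enter.

### 3.2 FDP bounds for monotone algorithms

Call $A$ *monotone* if $x\le y$ implies $A(x)\subseteq A(y)$. Examples include thresholded smoothers with nonnegative weights and cluster-size thresholding.

For such algorithms the audit reduces to *pruning*. Start from $S=\Xi_+$. Compute $A(b^S)$, remove from $S$ every index whose membership is the same as in $A(b)$, and repeat until $S$ stops changing. Call the result $K_+$, and obtain $K_-$ from $\Xi_-$ in the same way. This takes at most $|\Xi|+2$ reruns.

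We measure sensitivity to the audit by
$$I_\theta=\sum_{i\in R}\Pr\{i\notin A(b^{\Xi_+\cup\{i\}})\}+B\sum_{i\in Q}\Pr\{i\in A(b^{\Xi_-\cup\{i\}})\},$$
where the probabilities are over the audit alone.

**Theorem 2.** *Let $A$ be monotone.*

1. *The factor $2^{-|K_+|-|K_-|}$ is valid. It remains valid if pruning is stopped early, for instance after one rerun on each side.*
2. *The factor $I(K_-=\varnothing)$ is valid. If all hypotheses are null and $\pi_i=\pi$, then $\mathbb E[M\,I(K_-=\varnothing)]=1$.*
3. *With probability at least $1-\alpha$,*
$$V(R)\le(1+\theta)\left\{\frac{BD}{1-\theta B}+I_\theta\log2+\frac{\log(1/\alpha)}{\theta}\right\}. \tag{5}$$

The factor in part 2 is meant to be averaged over repeated audits. The equality shows that the resulting e-value has no slack under the global null.

Part 3 shows when the correction is negligible. Suppose that $\theta\to0$ and, in probability, $\theta|R|\to\infty$, $D=O(|R|)$ and $I_\theta=o(|R|)$. Then the FDP bound equals the point estimate $BD/|R|$ plus $o(1)$. The condition on $I_\theta$ concerns only random perturbations of the observed data.

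### 3.3 FDP bounds for stable algorithms

Now let $s:\{0,1\}^n\to[0,1]^n$ be a $\mathcal G$-measurable *soft* selection rule, not necessarily monotone. Suppose that a $\mathcal G$-measurable matrix $\Delta$ satisfies
$$|s_i(x)-s_i(x^{\{j\}})|\le\Delta_{ij}\qquad\text{for all }x,i,j.$$
The case $j=i$ is included, so $s_i$ may depend on its own bit. Recall that $\operatorname{per}L=\sum_\sigma\prod_iL_{i\sigma(i)}$, where $\sigma$ ranges over permutations.

**Theorem 3.** *Let $Z=\operatorname{per}(I+\pi\theta\Delta)$. Then*
$$\mathbb E\left[\prod_{i\in\mathcal H_0}\Big(1+\theta s_i(b)\{b_i-B(1-b_i)\}\Big)\ \middle|\ \mathcal G\right]\le Z. \tag{6}$$
*Equality holds if all hypotheses are null, $\pi_i=\pi$, the row sums of $\Delta$ are at most one, and $s(b)=\Delta b$.*

*Consequently, (1) holds with*
$$\overline V(\mathcal R)=\frac{\log(Z/\alpha)+\lambda_-\sum_is_i(b)(1-b_i)}{\lambda_+}+\sum_{i\in\mathcal R}\{1-s_i(b)b_i\}. \tag{7}$$

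The last sum vanishes on the set $\{i:b_i=s_i(b)=1\}$. The permanent need not be computed, because for a nonnegative matrix $C$ with spectral radius below one,
$$\operatorname{per}(I+C)\le\exp\Big(\sum_{k\ge1}\operatorname{tr}(C^k)/k\Big)=\frac1{\det(I-C)}. \tag{8}$$
For example, if $\Delta_{ij}\le d/n$ for all $i,j$ and $\pi\theta d<1$, then $Z\le1/(1-\pi\theta d)$ for every $n$.

Theorem 3 is a special case of the following inequality.

**Theorem 4 (permanent inequality).** *Let $(\mathcal X_j,\mu_j)$, $j\in[n]$, be finite measure spaces, and let $f_1,\dots,f_n\ge0$ be measurable functions on their product. Suppose that*

- *$\int f_i(x)\,\mu_i(dx_i)\le d_i$ for every $i$ and every $x_{-i}$;*
- *$|f_i(x)-f_i(x')|\le c_{ij}$ whenever $j\ne i$ and $x,x'$ differ only in coordinate $j$.*

*Put $\kappa_j=\mu_j(\mathcal X_j)-\min_u\mu_j(\{u\})$ if $\mathcal X_j$ is a finite discrete space, and $\kappa_j=\mu_j(\mathcal X_j)$ otherwise. Then*
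$$\int\prod_{i=1}^nf_i\;d(\mu_1\otimes\dots\otimes\mu_n)\le\operatorname{per}L,\qquad L_{ii}=d_i,\quad L_{ij}=c_{ij}\kappa_j\ \ (j\ne i).$$

If each $f_i$ depends only on $x_1,\dots,x_i$, then $L$ can be taken triangular, and this is the usual supermartingale bound. In general, only directed cycles of influence increase the permanent.

**Corollary 3.** *Let $X_1,\dots,X_n$ be independent, and let $e_i(X)\ge0$ satisfy $\mathbb E\,e_i(X_i,x_{-i})\le1$ for every $x_{-i}$. Suppose changing $X_j$ changes $e_i$ by at most $C_{ij}$ for $j\neq i$, and put $C_{ii}=0$. Then*
$$\mathbb E\prod_ie_i(X)\le\operatorname{per}(I+C).$$

*In particular, suppose $g_i(X)\ge-h$ and $\mathbb E\,g_i(X_i,x_{-i})\le0$ for every $x_{-i}$. Suppose also that changing any $X_j$, $j\ne i$, changes $g_i$ by at most $\beta$. For any $t>0$ with $th<1$ and $tn\beta<1$, with probability at least $1-\alpha$,*
$$\sum_ig_i\le\frac{t\sum_ig_i^2}{2(1-th)}+\frac1t\log\frac1{\alpha(1-tn\beta)}. \tag{9}$$

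### 3.4 A glimpse of the proof

Condition on $\mathcal G$. Identify $x\in\{0,1\}^{\mathcal H_0}$ with the full bit vector that has the observed non-null bits. Independently give each null $i$ a type $T_i\in\{1,*,0\}$, with probabilities $\pi_i$, $\theta\pi_i$ and $1-(1+\theta)\pi_i$. These are nonnegative because $\theta<1/B$. Define a random map on $\{0,1\}^{\mathcal H_0}$ by
$$\Psi(x)_i=\begin{cases}T_i,&T_i\in\{0,1\},\\ I(i\in A(x)),&T_i=*.\end{cases}$$
Let $\mathcal F$ be its set of fixed points, and let $\Lambda=\{i:T_i=*\}$.

**Lemma 1.** *For every $x$ with $\Pr\{b=x\}>0$:*

1. *$\Pr\{x\in\mathcal F\}\ge\Pr\{b=x\}M(x)$.*
2. *Given $x\in\mathcal F$, the set $\Lambda$ can be coupled with an audit $\Xi$ at $x$ so that $\Lambda\subseteq\Xi$.*
3. *If $x,y\in\mathcal F$, then $\{i:x_i\ne y_i\}$ is contained in $\Lambda$ and is self-sustaining at $x$.*

*If all hypotheses are null and $\pi_i=\pi$, then equality holds in part 1, and one can take $\Lambda=\Xi$ in part 2.*

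So $\mathbb EM$ is at most the expected number of fixed points. A predictable rule has exactly one fixed point, which explains the martingale bound. The audit simulates the types given the observed data, and $N$ bounds the number of fixed points from above.

Theorem 4 instead bounds the expected count in advance. We construct $n$ polynomials whose degrees are the entries of $L$ and which vanish to order at least $f_i(x)$ at points labelled $x$. Bézout's theorem bounds the total multiplicity of their common zeros by $\operatorname{per}L$.

## 4. Comparisons to earlier work

### 4.1 Comparing guarantees

The KR bounds have been improved through closed testing (Goeman, Hemerik and Solari, 2021; Li, Maathuis and Goeman, 2024) and sharper envelopes (Meah, Blanchard and Roquain, 2024). Like the reference-family bounds of Blanchard, Neuvial and Roquain (2020), these can be evaluated on any learned set. They are not tailored to the algorithm that learned it, whereas (2) uses that algorithm's own decoys.

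Cross-weighting (Ignatiadis and Huber, 2021) protects validity by changing the algorithm to withhold data. Luo, Fithian and Lei (2024) estimate the FDR of general selection procedures, with a guarantee in expectation. Perets and Mannor (2026) analyze a plug-in rule under a ranking stability assumption. Theorem 1 is a finite-sample confidence bound for the unmodified algorithm and assumes nothing about it.

### 4.2 Comparing proof techniques

The closest technical antecedent is Nguyen-Cung and Nguyen (2026). They removed the remaining logarithmic factor from the stability bounds of Feldman and Vondrák (2019) and Bousquet, Klochkov and Zhivotovskiy (2020). The representation of a product moment as an expected number of fixed points appears in their proof.

Their Lemma 3 concerns fair signs $\varepsilon_i$ and functions $a_i(\varepsilon_{-i})$ with $|a_i|\le c$, each changing by at most $2c/n$ under one flip. It bounds $\mathbb E\prod_i(1+\varepsilon_ia_i)$ by a constant when $c\le1/(2e+2)$. Theorem 4 and (8) give the bound $1/(1-c)$ for all $c<1$, requiring only $|a_i|\le1$ and the same bound on flips. Theorem 4 also allows arbitrary influence matrices and arbitrary product spaces, and it is attained by affine rules on bits. The simulation of the fixed points given the data, and the algebraic bound on their expected number, appear to be new.

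Several other ingredients have precedents. Permanents arise as Bézout numbers when counting totally mixed Nash equilibria (Datta, 2006). Bounding the multiplicities of auxiliary polynomials by their degrees is classical (Fulton, 1998). The equality case of Theorem 3 is the polarization identity behind Glynn's (2010) formula. Pruning resembles the burning algorithm of Dhar (1990), and the factor $2^{-|K_+|-|K_-|}$ resembles a compression penalty (Littlestone and Warmuth, 1986).

### 4.3 Comparing assumptions

Assumption (A) is the conditional independence underlying knockoffs and masked p-values. It is stronger than what KR need for their sorted and online bounds, which we do not subsume. We impose no model on the non-nulls. Theorem 1 needs neither monotonicity nor stability; these properties serve to make the correction computable and small.

## 5. Conclusion

Decoy counts give finite-sample FDP bounds for any algorithm, at a price measured by its self-sustaining perturbations. For bounded influences, the worst-case exponential moment is a permanent.

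Three limitations remain. First, outside the predictable case, uniformity along a path costs the term $\log(1/w_k)$ in (3). Second, for a non-monotone algorithm without robustness certificates, direct computation of $N$ takes exponential time. Third, we have shown Theorem 4 to be sharp on two-point spaces, but we do not know whether $\kappa_j$ can be reduced on larger spaces.

---

# Supplementary materials

In Sections A, B and D, all arguments about bits are conditional on $\mathcal G$, except in the proof of Proposition 1.

## A. Proof of Theorem 1 and its corollaries

**Proof of Lemma 1.** The event $x\in\mathcal F$ imposes one condition on each type. The following table gives the probability of that condition divided by $\Pr\{b_i=x_i\}$. It also gives the conditional probability that $T_i=*$.

| Case | Probability ratio | $\Pr\{T_i=*\mid x\in\mathcal F\}$ |
|---|---|---|
| $x_i=1,\ i\in A(x)$ | $1+\theta$ | $\theta/(1+\theta)$ |
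| $x_i=0,\ i\in A(x)$ | $1-\theta\pi_i/(1-\pi_i)$ | $0$ |
| $x_i=1,\ i\notin A(x)$ | $1$ | $0$ |
| $x_i=0,\ i\notin A(x)$ | $1$ | $\theta\pi_i/(1-\pi_i)$ |

We have $\pi_i/(1-\pi_i)\le B$, and non-null decoys only decrease $M$. Multiplying the ratios therefore proves part 1.

The types remain independent given $x\in\mathcal F$, and the last column is bounded by the audit probabilities. This proves part 2. The equality statements can be read from the table.

For part 3, suppose $x,y\in\mathcal F$ and $x_i\ne y_i$. Then $T_i=*$, so $I(i\in A(x))=x_i\ne y_i=I(i\in A(y))$. ∎

**Proof of Theorem 1.** Under the coupling of Lemma 1, the map $y\mapsto\{i:x_i\ne y_i\}$ injects $\mathcal F$ into the self-sustaining subsets of $\Xi$. Hence $|\mathcal F|\le N$. Summing over $x$ with $\Pr\{b=x\}>0$,
$$\mathbb E\frac MN=\sum_x\Pr\{b=x\}M(x)\,\mathbb E\Big[\frac1N\,\Big|\,b=x\Big]\le\sum_x\Pr\{x\in\mathcal F\}\,\mathbb E\Big[\frac1{|\mathcal F|}\,\Big|\,x\in\mathcal F\Big]\le\Pr\{\mathcal F\ne\varnothing\}\le1.$$

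For (3), apply (2) to $A_k$ at level $\alpha w_k$ and take a union bound. Then use the integrality of $V(R_k)$ and the inequality $V(\mathcal R)\le V(R_k)+|\mathcal R\setminus R_k|$. ∎

**Proof of Corollary 1.** Let $S\ne\varnothing$, and let $i$ be the first member of $S$ visited on input $b$. The runs on $b$ and $b^S$ agree until $b_i$ is revealed, so they make the same decision about $i$. Thus $S$ is not self-sustaining, and $N=1$. Substituting the stated value of $\theta$ into (2) gives the displayed bound.

For uniformity, modify $A$ to select nothing further once the bound fails on an initial segment. The modified rule is predictable. It is also $\mathcal G$-measurable, because $\mathcal H_0$ is. Its output violates the bound whenever some initial segment does. ∎

**Proof of Corollary 2.** It suffices to show that $\Pr\{N>1\mid b\}\le F$ when $F<1$, since then $\mathbb E[1/N\mid b]\ge1-F$.

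Every member of a self-sustaining set of size $k\geq1$ has $r_i\le k$. So $N>1$ implies $|\{i\in\Xi:r_i\le k\}|\ge k$ for some $k\in[n]$.

The two audit probabilities are $1-e^{-\lambda_+}$ and $1-e^{-\lambda_-}$. We may therefore write $\Xi=\{i:Y_i\ge1\}$, where the $Y_i$ are independent Poisson variables with mean $\lambda_+$ on $R$ and $\lambda_-$ on $Q$. The process $k\mapsto\sum_{r_i\le k}Y_i$ is a unit-rate Poisson process $\Pi$ evaluated at nondecreasing times, the $k$th of which is at most $Fk$ by (4). Hence
$$\Pr\{N>1\mid b\}\le\Pr\{\Pi(Fk)\ge k\text{ for some }k\in[n]\}.$$

For the order statistics of $m$ independent uniform variables, Simes (1986) proved that $\Pr\{U_{(k)}\le Fk/m\text{ for some }k\le m\}=F$. As $m\to\infty$, the vector $(mU_{(1)},\dots,mU_{(n)})$ converges in law to the first $n$ arrival times of $\Pi$. The displayed probability is therefore at most $F$. ∎

## B. Proof of Theorem 2

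**Part 1.** Let $U\subseteq\Xi_+$ be self-sustaining, and suppose that $U$ is contained in the current pruning set $S$. Then $b^S\le b^U$, so $A(b^S)\subseteq A(b^U)$. No member of $U$ lies in $A(b^U)$, so all of $U$ survives the step. Thus $K_+$, which is itself self-sustaining, contains every self-sustaining subset of $\Xi_+$. Reversing the inequalities proves the same statement for $K_-$ and $\Xi_-$.

Now let $S\subseteq\Xi$ be self-sustaining, and put $S_\pm=S\cap\Xi_\pm$. Since $b^{S_+}\le b^S\le b^{S_-}$, we have
$$A(b^{S_+})\subseteq A(b^S)\subseteq A(b^{S_-}).$$
Hence $S_+$ and $S_-$ are each self-sustaining, and $S\subseteq K_+\cup K_-$. This gives $N\le2^{|K_+|+|K_-|}$, and Theorem 1 applies. Stopping early only enlarges the two sets.

**Part 2.** The map $\Psi$ is monotone. Iterating it from the all-ones vector gives a greatest fixed point $x^*$, and $x^*\ge y$ whenever $\Psi(y)\ge y$.

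Condition on $x\in\mathcal F$ and use the coupling of Lemma 1. If $x\ne x^*$, then $\{i:x_i\ne x_i^*\}$ is a nonempty self-sustaining subset of $\Xi_-$. Hence $K_-=\varnothing$ implies $x=x^*$, and
$$\mathbb E[M\,I(K_-=\varnothing)]\le\sum_x\Pr\{x^*=x\}=1.$$

Suppose now that all hypotheses are null and $\pi_i=\pi$, so that $\Lambda=\Xi$. If $K_-\ne\varnothing$, put $y=x^{K_-}$. On $K_-$ we have $\Psi(y)_i=1=y_i$. Elsewhere, $\Psi(y)_i\ge\Psi(x)_i=y_i$. Thus $x^*\ge y$, and so $x^*\ne x$. The events $K_-=\varnothing$ and $x=x^*$ therefore coincide. Since part 1 of Lemma 1 is now an equality, so is the last display.

**Part 3.** A member of $K_+$ must survive the first pruning step. For $i\in R$, independence of the audit choices gives
$$\Pr\{i\in K_+\mid b\}\le\frac\theta{1+\theta}\Pr\{i\notin A(b^{\Xi_+\cup\{i\}})\mid b\}.$$
The corresponding bound for $i\in Q$ has prefactor $\theta B$. Summing, $\mathbb E[|K_+|+|K_-|\mid b]\le\theta I_\theta$.

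By part 1 and Jensen's inequality, $2^{-\theta I_\theta}$ is a valid factor. Insert it into (2), and use $\lambda_+\ge\theta/(1+\theta)$ and $\lambda_-\le\theta B/(1-\theta B)$. ∎

## C. Proof of Theorem 4

We use two standard facts (Fulton, 1998, Sections 8.4 and 12.4). Let $P_1,\dots,P_n$ be nonzero multihomogeneous forms on $(\mathbb P^1_{\mathbb C})^n$ with finitely many common zeros, and let $P_i$ have degree $L_{ij}$ in the $j$th factor.

- The intersection multiplicities at the common zeros sum to the coefficient of $t_1\cdots t_n$ in $\prod_i\sum_jL_{ij}t_j$, which is $\operatorname{per}L$.
- The multiplicity at $z$ is at least $\prod_i\operatorname{ord}_zP_i$, where $\operatorname{ord}_z$ denotes the order of vanishing at $z$.

Together they give
$$\sum_z\prod_i\operatorname{ord}_zP_i\le\operatorname{per}L. \tag{10}$$

**Step 1: auxiliary forms.** Assume first that every $\mathcal X_j$ is finite and that the masses $m_j(u)=\mu_j(\{u\})$ are positive integers. Assume also that all the values $f_i(x)$, $d_i$ and $c_{ij}$ are integers.

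In the $j$th copy of $\mathbb P^1$, mark $m_j(u)$ points with the label $u$, for each $u\in\mathcal X_j$. All these points are distinct. Let $h_{j,u}$ be a binary form of degree $m_j(u)$ with simple zeros at the points labelled $u$.

A *grid point* is a point of $(\mathbb P^1)^n$ all of whose coordinates are marked. It has a label $x\in\prod_j\mathcal X_j$, and exactly $\prod_jm_j(x_j)$ grid points have label $x$.

Let $W_i$ be the vector space of forms of multidegree $(L_{i1},\dots,L_{in})$ that, for every $x$, vanish to order at least $f_i(x)$ at each grid point labelled $x$.

*Claim. If the $i$th coordinate of $z$ is unmarked, then some form in $W_i$ is nonzero at $z$.*

Choose $y\in\prod_j\mathcal X_j$ so that $y_j$ is the label of $z_j$ whenever $z_j$ is marked. Define
$$G(\zeta)=\prod_{u\in\mathcal X_i}h_{i,u}(\zeta_i)^{f_i(u,y_{-i})}\ \prod_{j\ne i}\ \prod_{u\ne y_j}h_{j,u}(\zeta_j)^{c_{ij}}.$$
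No factor vanishes at $z$. The degree of $G$ in $\zeta_i$ is $\sum_um_i(u)f_i(u,y_{-i})\le d_i$. For $j\neq i$, its degree in $\zeta_j$ is $c_{ij}\{\mu_j(\mathcal X_j)-m_j(y_j)\}\le L_{ij}$. At a grid point labelled $x$, its order of vanishing is
$$f_i(x_i,y_{-i})+\sum_{j\ne i}c_{ij}I(x_j\ne y_j)\ \ge\ f_i(x),$$
by the bounded differences assumption. Multiplying $G$ by a form of the complementary multidegree that is nonzero at $z$ proves the claim.

**Step 2: finitely many common zeros.** Partition $(\mathbb P^1)^n$ into finitely many strata. A stratum $\Sigma$ is specified by the set $J$ of coordinates that are unmarked, together with a fixed marked point in each remaining coordinate. It is locally closed of dimension $|J|$.

Choose nonzero $P_i\in W_i$ successively, subject to the following requirement. For every stratum with $i\in J$, the form $P_i$ must not vanish identically on any irreducible component of
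$$\Sigma\cap\{P_1=\dots=P_{i-1}=0\}.$$
By the claim, $W_i\ne\{0\}$, and each such component excludes only a proper linear subspace of $W_i$. There are finitely many components, so a suitable $P_i$ exists.

On a given stratum, each $i\in J$ lowers the dimension of the common zero set by at least one, unless that set is already empty. The other indices do not raise it. The final zero set therefore has dimension at most zero in every stratum, and so is finite.

Keeping only the grid points in (10) gives
$$\sum_x\prod_jm_j(x_j)\prod_if_i(x)\le\operatorname{per}L.$$
This is the theorem for integer data.

**Step 3: real data on finite spaces.** Discard points of mass zero, which does not increase any $\kappa_j$. For a large integer $t$, apply Steps 1 and 2 to
$$\lfloor t\mu_j(\{u\})\rfloor,\qquad\lfloor tf_i\rfloor,\qquad\lceil t^2d_i\rceil,\qquad\lceil tc_{ij}\rceil.$$
The hypotheses are preserved, because $|\lfloor v\rfloor-\lfloor v'\rfloor|\le\lceil|v-v'|\rceil$. Divide the resulting inequality by $t^{2n}$ and let $t\to\infty$.

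**Step 4: general spaces.** We may assume that each $\mu_j$ is nonzero. The $f_i$ are integrable, and they are measurable with respect to a product of countably generated $\sigma$-fields. Choose increasing finite partitions generating these $\sigma$-fields, using the partition into points on finite discrete spaces.

Replace each $f_i$ by its averages over product cells of positive measure. Averaging preserves both hypotheses, and the finite spaces of cells have constants $\kappa_j$ no larger than the original ones. Step 3 therefore applies to the averaged functions. They converge almost everywhere to $f_i$ by the martingale convergence theorem, and Fatou's lemma completes the proof. ∎

## D. Proofs of Theorem 3, Corollary 3 and Proposition 1

**Proof of Theorem 3.** For $i\in\mathcal H_0$, put $\tau_i(x)=\pi_i\{1+\theta s_i(x)\}\in[0,1]$. Let $f_i(x)=\tau_i(x)$ if $x_i=1$, and $f_i(x)=1-\tau_i(x)$ if $x_i=0$. Since $\pi_i\le B(1-\pi_i)$,
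$$f_i(x)\ge\Pr\{b_i=x_i\}\Big(1+\theta s_i(x)\{x_i-B(1-x_i)\}\Big).$$

Apply Theorem 4 on $\{0,1\}^{\mathcal H_0}$ with counting measure, for which $\kappa_j=1$. We may take $d_i=1+\pi\theta\Delta_{ii}$ and $c_{ij}=\pi\theta\Delta_{ij}$. The resulting matrix is a principal submatrix of $I+\pi\theta\Delta$. Its permanent is at most $Z$, because all entries are nonnegative and all diagonal entries are at least one. This proves (6).

In the equality case, the left side of (6) is $\sum_x\prod_if_i(x)$. Here $f_i(x)=(-1)^{1-x_i}\ell_i(x)$, where $\ell_i(x)=\tau_i(x)-1+x_i$ is affine, with linear part given by the $i$th row of $I+\pi\theta\Delta$. The alternating sum $\sum_x(-1)^{n-\sum_ix_i}$ annihilates every monomial that omits a variable. The product $\prod_i\ell_i$ has degree at most $n$, so the sum equals its coefficient of $x_1\cdots x_n$, which is $Z$.

For (7), concavity gives $\log(1+\theta s)\ge\lambda_+s$ and $\log(1-\theta Bs)\ge-\lambda_-s$ for $s\in[0,1]$. By (6) and Markov's inequality, with probability at least $1-\alpha$,
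$$\lambda_+\sum_{i\in\mathcal H_0}s_ib_i\le\log(Z/\alpha)+\lambda_-\sum_is_i(1-b_i).$$
Finally, $V(\mathcal R)\le\sum_{i\in\mathcal H_0}s_ib_i+\sum_{i\in\mathcal R}(1-s_ib_i)$ for every $\mathcal R$. ∎

**Proof of (8).** Give each simple directed cycle, including loops, the product of the corresponding entries of $C$ as its weight. Then $\operatorname{per}(I+C)$ is the sum, over families of vertex-disjoint cycles, of the products of their weights. Dropping disjointness bounds this sum by the exponential of the total weight of all cycles. The cycles of length $k$ have total weight at most $\operatorname{tr}(C^k)/k$. ∎

**Proof of Corollary 3.** The first statement is Theorem 4 with $d_i=1$ and $\kappa_j\le1$.

For the second, take $e_i=1+tg_i$. The permanent increases with the entries of the matrix, so (8) applied to the constant matrix with entries $t\beta$ gives
$$\mathbb E\prod_i(1+tg_i)\le\frac1{1-tn\beta}.$$
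Now apply Markov's inequality, together with $\log(1+v)\ge v-v^2/\{2(1-th)\}$ for $v\ge-th$. ∎

**Proof of Proposition 1.** For part 1, the rule is monotone and $B=1$. Each block contributes $k(1-\epsilon)2^{-k}(1+\gamma)$ to $|R|$ in expectation, and $k(1-\epsilon)2^{-k}$ to $D$. The blocks are independent, so $|R|$ is of order $m$ and
$$D/|R|=1/(1+\gamma)+O_P(m^{-1/2}).$$
The membership of $i$ can change only if another index of its block is audited, which has probability at most $k\theta$. Thus $I_\theta\le k\theta n=O(\sqrt m)$, and (5) gives the result.

For part 2, consider a selected index that is the $j$th visited member of its block. If an earlier bit in the block was zero, the index cannot be a true discovery. Otherwise, the posterior odds that the block is non-null are $\epsilon2^{j-1}/(1-\epsilon)$. A null bit equals one with probability $1/2$. The conditional probability of a true discovery is therefore $\gamma2^{j-k}$ times that of a false discovery.

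Put $\ell=\lceil\log_2(2\gamma)\rceil$. The ratio above is at most $1/2$ when $j\le k-\ell$. Indices with $j>k-\ell$ contribute at most $\ell$ true discoveries per non-null block. Writing $T$ for the number of true discoveries,
$$\mathbb ET\le\tfrac12\mathbb EV+\ell m\epsilon.$$
If $\mathbb EV\le\mathbb ET$, then $\mathbb ET\le2\ell m\epsilon$. The expected number of non-nulls is $km\epsilon$, which proves the claim. ∎
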